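\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\dimF}{\dim_{\mathsf{f}}}
\newcommand{\dimT}{\dim_{\mathsf{t}}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\siep}{Sierpi\'{n}ski}

\title{Approximating TSP on fractals:\\ the optimal exponent for every planar set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
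We ask how fast TSP can be approximated when the cities come from a fixed set $X$. In $\R^d$, a $(1+\eps)$-approximation can be found in time $2^{O(\eps^{-a})}n^{O(1)}$ with $a=d-1$. For a fractal, the best exponent $a$ turns out not to be a function of the fractal dimension. It is governed by the treewidth of spanners, measured against the length of the tour. This defines a number $\beta\ge1$, which we call the \emph{tour dimension} of $X$.
\begin{itemize}
\item In every metric space of fractal dimension $\delta$, every exponent $a>(\beta-1)\max\{1,\delta-1\}$ is achievable.
\item For every $X\subseteq\R^d$, no exponent $a<\beta-1$ is achievable on noisy samples of $X$, under a non-uniform version of the Satisfiability Hypothesis (SH). The algorithm handles such samples. Their optimal exponent is therefore $\beta-1$ whenever $\delta\le2$, and in particular for every subset of the plane.
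\item On subsets of the \siep\ carpet, without noise and under SH itself, the optimal exponent is $\log2/\log3$.
\end{itemize}
The lower bounds of [Sidiropoulos, Singhal \& Sridhar, 2017] concern exact algorithms on the hardest set of each fractal dimension. The bounds given here apply to each set individually.
\end{abstract}

\section{Introduction}

The cost of solving a geometric problem usually grows quickly with the dimension. For Euclidean TSP in $\R^d$, the approximation schemes of Arora and Mitchell \cite{Arora,Mitchell} were improved \cite{RS,KNW} until their running time reached $2^{O(\eps^{1-d})}n\log n$, and the exponent $d-1$ is conditionally optimal \cite{KNW}. It is natural to hope for a smaller exponent when the input occupies only a thin part of the space.

For exact algorithms, Sidiropoulos and Sridhar \cite{SS} showed that the ambient dimension can be replaced by the fractal dimension. Sidiropoulos, Singhal and Sridhar \cite{SSS} showed that this is nearly optimal on a specially designed fractal, the Cantor crossbar. They also noticed that the \siep\ carpet has spanners of smaller treewidth than its dimension predicts. This leaves a basic question: what is the complexity of TSP on a \emph{given} set, and which notion of dimension measures it? We answer this question for approximation schemes, for all Euclidean sets of fractal dimension at most two. No self-similarity or connectivity is assumed.

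\subsection{Our contribution}

A \emph{scheme with exponent $a$} is a deterministic algorithm that, given $n$ points and $\eps\in(0,1/2)$, finds a $(1+\eps)$-approximate tour in time $2^{O(\eps^{-a})}n^{O(1)}$. Euclidean instances are presented up to translation and scaling. We write $\dimF$ for the fractal dimension and $\OPT(P)$ for the length of a shortest tour of $P$.

\paragraph*{The tour dimension}
Let $\len(P)$ be $\OPT(P)$ divided by the smallest distance in $P$. The \emph{tour dimension} $\dimT(X)$ of a metric space $X$ is the infimum of all $\beta\ge1$ such that every finite $P\subseteq X$ has an $O(1)$-spanner of treewidth $O(\len(P)^{1-1/\beta})$. Since $|P|\le\len(P)$, the spanners of \cite{SS} give $\dimT(X)\le\max\{1,\dimF(X)\}$ for $X\subseteq\R^d$.

A discretization of a set, such as the set of centers of the pixels meeting it, is usually close to the set without lying in it. We therefore call a finite $P\subset\R^{d+1}$ a \emph{$\kappa$-sample} of $X\subseteq\R^d=\R^d\times\{0\}$ if
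\[
\dist(p,X)\le\kappa\cdot\dist(p,P\setminus\{p\})\qquad\text{for all }p\in P.
\]
Finite subsets of $X$ are $0$-samples.

\paragraph*{Approximation schemes}
Our main result turns a bound on the treewidth of spanners into an approximation scheme.

\begin{theorem}\label{thm:upper}
Let $X$ be a metric space with $\dimF(X)=\delta<\infty$ and $\dimT(X)=\beta$. For every $a>(\beta-1)\max\{1,\delta-1\}$, TSP on finite subsets of $X$ has a scheme with exponent $a$. If $X\subseteq\R^d$, then the same holds for $\kappa$-samples of $X$, for every fixed $\kappa$.
\end{theorem}

This improves on the exponent of \cite{KNW} for every planar set of fractal dimension less than two.

\paragraph*{Lower bounds}
The Exponential Time Hypothesis, used in \cite{SSS}, was refuted in 2026; see \cite{Gaspers,MIT}. We use instead the Satisfiability Hypothesis (SH) \cite{StH,MIT}, which states that for no $\xi>0$ can 3SAT on formulas of size $s$ be solved in time $2^{O(s^{1-\xi})}$. By \emph{non-uniform SH} we mean that for no $\xi>0$ are there Boolean circuits of size $2^{O(s^{1-\xi})}$ for this problem, even for infinitely many $s$. We use this stronger form because an arbitrary set need not be computable, and may be complicated only at rare scales.

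\begin{theorem}\label{thm:lower}
Assume non-uniform SH. Let $d\ge2$, let $X\subseteq\R^d$, and let $0<a<\dimT(X)-1$. Then, for some $\kappa$, Euclidean TSP on $\kappa$-samples of $X$ has no scheme with exponent $a$.
\end{theorem}

\begin{corollary}
Assume non-uniform SH. For $X\subseteq\R^d$, let $a(X)$ be the infimum of the exponents $a>0$ that are achievable on $\kappa$-samples of $X$ for every fixed $\kappa$. If $\dimF(X)\le2$, then
\[
a(X)=\dimT(X)-1.
\]
For arbitrary $X\subseteq\R^d$, we have $a(X)=0$ if and only if $\dimT(X)=1$.
\end{corollary}

When $\dimF(X)>2$ and $\dimT(X)>1$ our two bounds do not meet. For instance, we do not determine the exponent of the Menger sponge.

\paragraph*{\siep\ carpets}
For the classical carpets, neither noise nor non-uniformity is needed. Let $l$ be odd, let $b$ be even with $2\le b<l$, and put $\gamma=\log b/\log l$. Call the $b/2$ smallest and the $b/2$ largest digits in base $l$ \emph{outer}. The Cantor set $\cC\subset[0,1]$ consists of the numbers that can be written with outer digits only. The carpet $\cS\subset[0,1]^2$ consists of the pairs that can be written so that in every position at least one of the two digits is outer. It contains the Cantor crossbar $(\cC\times[0,1])\cup([0,1]\times\cC)$. The standard carpet has $l=3$ and $b=2$.

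\begin{theorem}\label{thm:carpet}
On $n$-point subsets of $\cS$, Euclidean TSP can be $(1+\eps)$-approximated in time $2^{O(\eps^{-\gamma}\log^{O(1)}(1/\eps))}n^{O(1)}$. Assuming SH, there is no scheme with exponent $a<\gamma$, even on subsets of the Cantor crossbar.
\end{theorem}

So the standard carpet and its crossbar have the same exponent $0.630\ldots$, although their fractal dimensions differ. The set $\cC\times[0,1]$ has the same fractal dimension as the crossbar, but by Lemma~\ref{lem:examples} its exponent is $\gamma/(1+\gamma)=0.386\ldots$.

\subsection{Overview of techniques}

\paragraph*{High-level idea}
Suppose that $\delta\le2$. A piece of the input that has length $Lr$ at resolution $r$ has a separator consisting of about $L^{1-1/\beta}$ balls of radius $r$. Each ball can be cut out and solved separately, at a cost of about $r$. For $L=\eps^{-\beta}$, this costs an $\eps$-fraction of the length of the piece, and the separator has $\eps^{-(\beta-1)}$ balls.

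\paragraph*{A first failed attempt: Paying at every scale}
If we do this at all $\log n$ scales, we must replace $\eps$ by $\eps/\log n$, which ruins the running time. We therefore distinguish dense and non-dense places. The total length of the dense places, summed over all scales, is not much more than $\OPT$. Pieces that are mostly non-dense have small treewidth regardless of $X$, so we may let them grow much longer before cutting. The loss drops to a power of $\log\log n+\log(1/\eps)$, which is harmless.

\paragraph*{From treewidth to hardness}
We encode Independent Set by disjoint, densely sampled closed curves, which the tour has to join. The analysis does not depend on the shape of the curves away from a few gadgets. We can therefore route the curves along any graph of large treewidth in $X$.

\subsection{Other related work}

Approximation schemes for TSP in doubling metrics were developed in \cite{Talwar,BGK,Gottlieb,BBGH}. Their exponents are bounded only in terms of the doubling dimension, with unspecified constants; see the discussion in \cite{KOSW}, which gives tight bounds for hyperbolic space. Marx \cite{Marx07} proved that the exponent of the schemes for planar graphs is optimal. Separators and treewidth of spanners are also studied in \cite{LT,BRS}.

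The tour dimension is a length-weighted relative of the separation profile \cite{BST}. Gladkova and Shum \cite{GS} computed this profile for carpet graphs, and Lemma~\ref{lem:examples} adapts their argument. Related estimates for products with an interval appear in \cite{HM}. Solving regions separately and patching the tours goes back to Karp \cite{Karp}, and was done with balls in \cite{BGK}. Random radii are used as in \cite{Talwar}. Lemma~\ref{lem:packing} is a metric substitute for the packing property of \cite{BBKK}, and Lemma~\ref{lem:dense} is in the spirit of Jones's traveling salesman theorem \cite{Jones}. Routing a hard instance along a concurrent flow follows Marx \cite{Marx10}.

\subsection{Preliminaries}

We write $|xy|$ for distances, and logarithms are binary. A set is \emph{$r$-separated} if its pairwise distances are at least $r$. The \emph{fractal dimension} $\dimF(X)$ \cite{SS}, also called the Assouad dimension, is the infimum of all $\delta$ such that every $r$-separated subset of a ball of radius $R\ge r$ has $O((R/r)^\delta)$ points. A \emph{$c$-spanner} of $P$ is a graph on $P$ whose shortest paths exceed the distances by a factor of at most $c$. We use the standard fact that a vertex-weighted graph $G$ has a set of at most $\tw(G)+1$ vertices whose removal leaves components of at most half the total weight.

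\begin{definition}[\textbf{Layered graph}]
Let $A\ge1$. An \emph{$A$-layered graph} in $X$ is a finite graph $G$ in which every vertex $v$ has a position $x_v\in X$, a level $j_v\in\mathbb Z$, and the weight $\omega(v)=2^{j_v}$, such that:
\begin{enumerate}
\item adjacent vertices $u,v$ satisfy $|j_u-j_v|\le1$ and $|x_ux_v|\le A\min\{\omega(u),\omega(v)\}$;
\item every ball of radius $2^j$ contains the positions of at most $A$ vertices of level $j$.
\end{enumerate}
We write $\omega(G)$ for the total weight, and $\len(G)=\omega(G)/\min_v\omega(v)$.
\end{definition}

\begin{definition}[\textbf{Net graph}]
Let $P$ be $1$-separated with $|P|\ge2$, and let $h$ be the least integer with $\diam(P)<2^h$. Put $N_j=P$ for $j\le0$, and for $j\ge1$ let $N_j$ be a maximal $2^j$-separated subset of $N_{j-1}$. The \emph{net graph} $H$ has a vertex $(x,j)$ of position $x$ and level $j$ for all $0\le j\le h$ and $x\in N_j$. For $j<h$, it is joined to its \emph{parent} $(y,j+1)$, where $y$ is a nearest point of $N_{j+1}$. Moreover, $(x,j)$ and $(y,j)$ are joined if $|xy|\le8\cdot2^j$.
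\end{definition}

This construction is standard; see, e.g., \cite{CGMZ}. We identify $p\in P$ with $(p,0)$ and say that $p$ is \emph{below} its ancestors, itself included. The level-$j$ ancestor of $p$ is within $2^{j+1}$ of $p$. Hence points at distance at most $2^j$ have equal or adjacent level-$j$ ancestors. Adjacent vertices of one level have equal or adjacent parents. Every level has weight at most $\OPT(P)$, so $\omega(H)\le(h+1)\OPT(P)$. If $P\subseteq X$ and $\dimF(X)<\infty$, then $H$ is $A_0$-layered for a constant $A_0=A_0(X)$.

\begin{lemma}\label{lem:layered}
Let $\dimF(X)<\infty$ and $\beta>1$.
\begin{enumerate}
\item[(a)] If $\beta>\dimT(X)$, then for each fixed $A$, all $A$-layered graphs $G$ in $X$ satisfy $\tw(G)=O(\len(G)^{1-1/\beta})$.
\item[(b)] If this bound holds for $A=A_0$, then $\dimT(X)\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Passing to a subgraph does not increase $\len$, so assume that $G$ is connected. Let $r$ be its least weight, let $P$ be a maximal $r$-separated set of positions, and choose $p_v\in P$ within $r$ of $x_v$. Doubling a spanning tree of $G$ shows that $\OPT(P)\le2A\omega(G)$. So $P$ has an $O(1)$-spanner $S$ of treewidth $O(\len(G)^{1-1/\beta'})$, for some fixed $\beta'<\beta$.

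Let $S_v$ consist of $p_v$ and of shortest paths in $S$ from $p_v$ to $p_u$, for all neighbors $u$ of $v$. This set is connected, meets $S_u$ for each such $u$, and lies within $O(\omega(v))$ of $x_v$. Putting $v$ into every bag that meets $S_v$ turns a tree decomposition of $S$ into one of $G$. Each point lies in $O(1)$ sets $S_v$ per level, and there are at most $1+\log\len(G)$ levels.

(b) Take as unit a power of two within a factor of two below the smallest distance in $P$. The net graph has $\len(H)=O(\len(P)\log\len(P))$. Contracting each path $(x,0),(x,1),\dots$ gives a graph on $P$ of no larger treewidth. It is an $O(1)$-spanner, since points at distance at most $2^j$ are joined through their level-$j$ ancestors by a path of length $O(2^j)$.
\end{proof}

\begin{definition}[\textbf{Tame space}]
A finite metric space is \emph{$(\delta,\beta,C)$-tame} if the following hold.
\begin{enumerate}
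\item[(T1)] Every $r$-separated subset of a ball of radius $R\ge r$ has at most $C(R/r)^\delta$ points.
\item[(T2)] Every subgraph $G$ of a net graph of a rescaled subset has $\tw(G)\le C\len(G)^{1-1/\beta}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tame}
Let $\delta>\dimF(X)$ and $\beta>\dimT(X)$. For some $C$, all finite subsets of $X$ are $(\delta,\beta,C)$-tame. If $X\subseteq\R^d$, the same holds for all $\kappa$-samples, with $C$ depending on $\kappa$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:layered}(a), whose constant is unchanged by rescaling $X$. For the second, note that a subset of a $\kappa$-sample is a $\kappa$-sample. In a sample contained in a ball of radius $R$, the points with nearest-neighbor distance in $[s,2s)$ are $s$-separated and within $2\kappa s$ of $X$. There are $O((R/s)^\delta)$ of them, and summing over $s=r,2r,\dots$ gives (T1).

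If a vertex $(x,j)$ of a net graph has $\dist(x,X)>8\kappa2^j$, then no other point is within $8\cdot2^j$ of $x$. Such vertices form pendant paths, and deleting them changes the treewidth by at most one. Moving the other vertices to nearby points of $X$ gives an $O(1)$-layered graph in $X$. This proves (T2).
\end{proof}

This proof tolerates changing all distances by a factor of at most two. Irrational distances may therefore be rounded up to multiples of a small unit before running our algorithm.

\subsection{Organization}
Section~\ref{sec:scheme} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:carpet} computes the tour dimension of the examples and proves Theorem~\ref{thm:carpet}.

\section{The approximation scheme}\label{sec:scheme}

In this section we prove the following quantitative form of Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:tame}
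Fix $\delta\ge2$, $\beta>1$ and $C$, and let $a=(\beta-1)(\delta-1)$. On $(\delta,\beta,C)$-tame inputs, a $(1+\eps)$-approximate tour can be found deterministically in time $2^{O(\eps^{-a}\log^{O(1)}(1/\eps))}n^{O(1)}$.
\end{theorem}

Implicit constants depend only on $\delta,\beta,C$. We may assume that $\eps$ is small, and it suffices to obtain the ratio $1+O(\eps)$. Replace the input by a maximal $(\eps\,\diam/n)$-separated subset $P$. The discarded points can be inserted afterwards at a cost of $2\eps\,\diam$, which is at most $\eps$ times the optimum. Rescale $P$ to have smallest distance $1$, write $\OPT=\OPT(P)$, and let $H$ be a net graph of $P$. Its top level is $h=O(\log(n/\eps))$. Set
\[
m=\lceil\log(h/\eps)\rceil,\quad \theta=\eps/m^2,\quad \Gamma=m\theta^{2-\delta},\quad L=(m^9\Gamma/\eps)^\beta,\quad t=m^5L^{1-1/\beta},
\]
and $q=\lceil\log(16\cdot2^mL)\rceil$. Then $m+4\le q=O(m)$, and
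\begin{equation}\label{eq:param}
t=m^{O(1)}\eps^{-a},\qquad t\,\Gamma m^4/L=\eps,\qquad 2^{-m}\omega(H)\le2\eps\,\OPT.
\end{equation}

\subsection{Long edges}

In the analysis we use the metric $|xy|_*=|xy|^{1-\lambda}$, where $\lambda=\eps/h$. On $P$ it satisfies $(1-\eps)|xy|\le|xy|_*\le|xy|$. We say \emph{cost} when we measure in this metric and \emph{length} when we measure in the original one. Let $\tau(Q)$ be the cost of a cheapest tour of $Q\subseteq P$. It is monotone in $Q$.

\begin{lemma}\label{lem:packing}
Let $T$ be a cheapest tour of a subset of $P$, and let $B$ be a ball of radius $O(r)$. Among the edges of $T$ with an endpoint in $B$, only $O(1)$ have length in $[r,2r]$, and only $O(m)$ have length at least $r$.
\end{lemma}

\begin{proof}
Orient $T$. By symmetry it suffices to count the edges with tail in $B$. For distinct edges $xy$ and $x'y'$, the usual exchange of two edges gives
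\begin{equation}\label{eq:exchange}
|xy|_*+|x'y'|_*\le|xx'|_*+|yy'|_*.
\end{equation}
If both have length at least $r$, then $|xx'|\ge r$ or $|yy'|\ge r$. The first claim now follows from (T1).

Let $u=|xy|\le u'=|x'y'|$. By the triangle inequality and concavity,
\[
|yy'|_*\le|xx'|_*+(u+u')^{1-\lambda}\le|xx'|_*+|x'y'|_*+(1-\lambda)|xy|_*.
\]
With \eqref{eq:exchange}, this gives $\lambda|xy|_*\le2|xx'|_*$. So all edges with tail in $B$, except possibly the longest, have length $O(r/\lambda)$. Apply the first claim at $O(\log(1/\lambda))=O(m)$ scales.
\end{proof}

\subsection{Dense vertices}

Let $K=C_0m$ for a sufficiently large constant $C_0$. A vertex $(x,j)$ is \emph{dense} if
\begin{equation}\label{eq:dense}
2^j\,|N_j\cap\ball(x,2^i)|\ge K2^i
\end{equation}
for some integer $i\in[j,j+q]$. The \emph{charge} of a vertex $v$ is $\phi(v)=\omega(v)$ if $v$ is dense, and $\phi(v)=2^{-m}\omega(v)$ otherwise.

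\begin{lemma}\label{lem:dense}
$\phi(H)=O(m^2)\,\OPT$.
\end{lemma}

\begin{proof}
Fix $j\le i\le j+q$, and let $D$ be the set of all $x\in N_j$ satisfying \eqref{eq:dense}. We claim that
\begin{equation}\label{eq:drop}
2^j|D|\le4\bigl(\tau(N_j)-\tau(N_i)\bigr).
\end{equation}
For fixed $i-j$, the right-hand sides telescope to at most $4(i-j)\OPT$. So the dense vertices weigh $O(q^2)\OPT$ in total, and \eqref{eq:param} bounds the charge of the others.

To prove the claim, assume that $D\neq\emptyset$. Let $s=2^i$ and let $T$ be a cheapest tour of $N_j$. Give each edge of $T$ a \emph{mass}, the minimum of its length and $s$. For $z\in N_i$, let $\mu(z)$ be the mass of the edges with an endpoint within $3s$ of $z$. Put $Y=\{z\in N_i:\mu(z)\ge Ks\}$. Let $E$ be the set of edges with an endpoint within $3s$ of $Y$, and let $g$ be its mass.

Every point of $N_j$ is the tail of an edge of mass at least $2^j$. Hence every point of $D$ is within $2s$ of $Y$, and $g\ge2^j|D|$. An edge contributes to $O(1)$ values $\mu(z)$, so $Ks|Y|=O(g)$. There are $O(|Y|)$ points of $N_i\setminus Y$ within $7s$ of $Y$, and each has $\mu(z)<Ks$. Consequently the edges with an endpoint within $5s$ of $Y$ have mass at most $C_1g$, where $C_1$ does not depend on $C_0$.

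Choose $r\in[4s,5s]$ uniformly, and let $\Omega$ be the set of points within $r$ of $Y$. Call an edge \emph{inner} if it has length at most $s$ and both ends in $\Omega$. An edge meets $\Omega$ without being inner with probability at most its mass divided by $s$. Fix $r$ so that there are at most $C_1g/s$ such edges.

Move every vertex of $T$ in $\Omega$ to a nearest point of $N_{i-k}$, where the constant $k$ satisfies $2^{2-k}C_1\le1/8$. The points of $N_i$ do not move. The cost of the edges that are not inner grows by at most $g/8$. The inner edges now join only $O(|Y|)$ distinct pairs, each at distance $O(s)$. Among these edges, delete loops, and delete parallel copies two at a time until at most two remain. The result is connected and Eulerian, and its former inner edges cost $O(s|Y|)$.

All edges of $E$ of length at most $s$ were inner. By Lemma~\ref{lem:packing}, $E$ has $O(m|Y|)$ longer edges. So the inner edges originally cost at least $g/2-O(ms|Y|)$. It follows that
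\[
\tau(N_i)\le\tau(N_j)-g/2+g/8+O(ms|Y|).
\]
Since $ms|Y|=O(g/C_0)$, this gives \eqref{eq:drop} when $C_0$ is large.
\end{proof}

\begin{lemma}\label{lem:light}
If a subgraph $G$ of $H$ has all its levels at least $i$ and $\phi(G)\le L2^i$, then $\tw(G)=O(t)$.
\end{lemma}

\begin{proof}
We have $\omega(G)\le2^mL2^i$. Let $G'$ be any connected subgraph of $G$. Measure a path by the total weight of its vertices, and let $D$ be the largest weight of a lightest path between two, possibly equal, vertices of $G'$. All positions in $G'$ are within $8D$ of each other. Choose $k$ with $8D\le2^k<16D$. Every level $j$ of $G'$ satisfies $j\le k\le j+q$. If level $j$ of $G'$ contains a non-dense vertex, then it weighs less than $K2^k$. So the non-dense vertices of $G'$ weigh $O(m^2D)$ in total. There are two cases.

If the dense vertices carry at least half the weight, then $\len(G')\le2L$, and $\tw(G')=O(L^{1-1/\beta})$ by (T2).

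Otherwise $\omega(G')=O(m^2D)$. Let $u_0$ be an end of a lightest path of weight $D$, and let $D_v$ be the weight of a lightest path from $u_0$ to $v$. For $z\in[D/3,2D/3]$, the set $F_z=\{v:D_v-\omega(v)<z\le D_v\}$ separates $\{v:D_v<z\}$ from the remaining vertices. Its average size is at most $3\omega(G')/D=O(m^2)$. Each side misses vertices of the chosen path of total weight at least $D/3$. Thus deleting $O(m^2)$ vertices leaves components of weight at most $(1-\Omega(m^{-2}))\omega(G')$.

Apply the second case recursively until the first applies. The recursion has depth $O(m^2\log(2^mL))=O(m^3)$. Hence $\tw(G)=O(m^5+L^{1-1/\beta})$.
\end{proof}

\subsection{Cutting out a ball}

Every vertex $v=(x,i)$ will get a radius $r_v\in[2\cdot2^i,3\cdot2^i]$. The ball $B_v=\ball(x,r_v)$ contains all points below $v$. Its \emph{shell} $\Sigma_v$ is the set of vertices $(y,j)$ with $j\le i$ and $\bigl||xy|-r_v\bigr|\le4\cdot2^j$. The parent of a shell vertex of level less than $i$ is again in the shell.

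We say that $B_u$ \emph{splits} $v$ if it contains some but not all of the points below $v$. Put $\nu(v)=2^{k}$, where $k$ is the number of vertices $u$ with $j_u\ge j_v$ such that $B_u$ splits $v$.

\begin{lemma}\label{lem:radii}
In polynomial time one can find radii and numbers $\psi(v)\ge0$ such that $\omega(\Sigma_v)=O(\Gamma\omega(v)+\psi(v))$ for all $v$, and
\[
\sum_v\nu(v)\phi(v)=O(m^2)\,\OPT,\qquad\sum_v\nu(v)\psi(v)=O(\eps)\,\OPT.
\]
\end{lemma}

\begin{proof}
Let $v=(x,i)$. For a uniformly random $r_v$, the expected weight of the shell is at most $8\sum_u2^{j_u-i}\omega(u)$, where $u$ ranges over the vertices of level at most $i$ within $7\cdot2^i$ of $x$. Let $\psi(v)$ be the part of this sum for which either $j_u\le i-m$, or $u$ is dense and $2^{j_u-i}<\theta$. Each $u$ occurs for $O(1)$ vertices $v$ per level, so
\[
\sum_v\psi(v)=O\bigl(2^{-m}\omega(H)+\theta\phi(H)\bigr)=O(\eps)\,\OPT.
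\]
Two kinds of terms remain. Each of the $O(m)$ levels $j$ with $2^{j-i}\ge\theta$ contributes $O(2^i2^{(i-j)(\delta-2)})$ by (T1), for a total of $O(\Gamma2^i)$. The non-dense vertices of a level $j>i-m$ lie within $2^{i+4}$ of each other, so they weigh less than $K2^{i+4}$. They contribute $O(m2^i)$ over all such levels. Thus the expected weight of the shell is $O(\Gamma2^i+\psi(v))$.

Draw the radii independently, each conditioned on its shell weighing at most twice the expectation. This condition has probability at least $1/2$. Hence $B_u$ splits $v$ with probability $p_u\le8\cdot2^{j_v-j_u}$, and $p_u=0$ for all but $O(1)$ vertices $u$ of each level $j_u\ge j_v$. So $\mathbb E\,\nu(v)=\prod_u(1+p_u)=O(1)$, and $\sum_v\nu(v)(\theta\phi(v)+\psi(v))$ has expectation $O(\eps)\OPT$.

Each radius has polynomially many combinatorially different values, and the conditional expectations are explicit sums of products. We can therefore fix the radii one at a time without increasing the expectation.
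\end{proof}

\begin{lemma}\label{lem:patch}
Let $v=(x,i)$ and $x\in Q\subseteq P$. Then
\[
\tau(Q\cap B_v)+\tau\bigl((Q\setminus B_v)\cup\{x\}\bigr)\le\tau(Q)+O(\Gamma2^i+\psi(v)).
\]
\end{lemma}

\begin{proof}
Let $T$ be a cheapest tour of $Q$. We build a connected graph $S$ on points of $P$. Start from $x$, join the shell vertices of level $i$ to $x$, and join the other shell vertices to their parents. This costs $O(\omega(\Sigma_v))$.

Consider an edge $yz$ of $T$ with $y\in B_v$ and $z\notin B_v$. Suppose that its length is in $(2^{j-1},2^j]$ with $j\le i$. Then the level-$j$ ancestors of $y$ and $z$ lie in $\Sigma_v$. Delete the edge, and add to $S$ edges from $y$ and $z$ to these ancestors. By Lemma~\ref{lem:packing}, each shell vertex is used $O(1)$ times, so $S$ still costs $O(\omega(\Sigma_v))$. If $yz$ is longer than $2^i$, replace it by $yx$ and $xz$. There are $O(m)$ such edges, and each adds $O(2^i)$.

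The remaining edges of the tour now fall into a graph on $Q\cap B_v$ and a graph on $(Q\setminus B_v)\cup\{x\}$. Add a copy of $S$ to each. Both become connected, with all vertices of odd degree in $S$. Adding once more a suitable subgraph of $S$ makes each of them Eulerian. Shortcutting gives the two tours.
\end{proof}

\subsection{The decomposition}

An \emph{instance} consists of a top level $i_0$, a set $Q\subseteq P$ of \emph{free points}, and a set of vertices of $H$ called \emph{anchors}. Its \emph{cities} are the free points and the positions of the anchors. It also keeps a family of disjoint vertex sets called \emph{pieces}, which we view as induced subgraphs of $H$. A new instance has a single piece $V_{i_0}$, the set of level-$i_0$ ancestors of its free points.

\paragraph{The construction}
Start with one instance, with top level $h$, free points $P$ and no anchors. For $i=h-1,\dots,0$, \emph{round $i$} applies the following steps to every instance with $i_0>i$.
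\begin{enumerate}
\item \emph{Refine.} Let $V_i$ be the set of level-$i$ ancestors of the free points. Add each vertex of $V_i$ to the piece containing its parent.
\item \emph{Separate.} While some piece $G$ has $\phi(G)>L2^i$, find a smallest set $F$ such that every component of $G-F$ has charge at most $\phi(G)/2$. Delete $F$, and replace $G$ by these components.
\item \emph{Cut.} Go through the deleted vertices $v\in V_i$. If $Q\cap B_v\ne\emptyset$, create a new instance with top level $i$, free points $Q\cap B_v$ and anchor $v$. Remove these points from $Q$, and make $v$ an anchor of the current instance too.
\end{enumerate}
After step 3, no free point is below a deleted vertex of level $i$. So step 1 of the next round is well defined. At any time the sets of free points are disjoint, so each round creates at most $n$ instances.

At the end, the \emph{terminals} of an instance $I$ are its anchors and its free points. Let $H_I$ be the subgraph of $H$ induced by the terminals and their ancestors. Let $\tau(I)$ be the cost of a cheapest tour of its cities.

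\begin{lemma}\label{lem:width}
The construction takes time $2^{O(mt)}n^{O(1)}$, and every $H_I$ has treewidth $O(m^2t)$. Within one instance, each vertex belongs to the piece $G$ in $O(m^2)$ separations.
\end{lemma}

\begin{proof}
Fix an instance. Its first piece has $O(1)$ vertices, so it has charge at most $L2^{i_0}$. Thus every piece has charge at most $L2^{i+1}$ at the start of round $i$. It has treewidth $O(t)$ by Lemma~\ref{lem:light}. This remains true after refining: put each new vertex into the bags of its parent, which has $O(1)$ children. So every set $F$ has size $O(t)$.

During round $i$, each piece weighs $O(2^mL2^i)$. It therefore has $2^{O(m)}$ vertices, and exhaustive search finds $F$ in time $2^{O(mt)}$. Its levels lie in $[i,i+C_2m]$ for a constant $C_2$. A nested sequence of separations within one round has length $O(m)$, because the charge halves each time. Since a vertex lies in a piece for $O(m)$ rounds, the last claim follows.

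No edge joins two pieces, because adjacent new vertices have equal or adjacent parents. When a vertex is deleted, each of its neighbors in $V_0\cup\dots\cup V_{i_0}$ either was deleted earlier or lies in the same piece. Indeed, a vertex of level $i$ deleted in round $i$ has no child in $V_{i-1}$.

The separations and the final pieces form a rooted forest, in which each piece lies below the separations that produced it. Give a separation of round $i$ the bag consisting of its set $F$ and the sets $F$ of its ancestors from rounds at most $i+C_2m+1$. Give a final piece a tree decomposition of width $O(t)$, and add to all its bags the sets of its ancestors from rounds at most $C_2m+1$. A vertex deleted in round $i'$ has level at least $i'$, so it has no neighbor in a piece of round $i$ unless $i'\le i+C_2m+1$. We thus obtain a tree decomposition of $H[V_0\cup\dots\cup V_{i_0}]$ of width $O(m^2t)$.

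This graph contains all vertices of $H_I$ of level less than $i_0$. On each level from $i_0$ upwards, $H_I$ has $O(1)$ vertices. Add those of level $i_0$ to every bag, and attach a path of bags for the higher levels.
\end{proof}

\begin{lemma}\label{lem:cost}
$\sum_I\tau(I)\le(1+O(\eps))\OPT$. The anchors of all instances weigh $O(\eps)\OPT$ in total.
\end{lemma}

\begin{proof}
Consider a cut at a vertex $v$ of level $i$. Adding $x_v$ as a city costs $O(2^i)$. Apply Lemma~\ref{lem:patch}, and then return to the outer tour the positions of its anchors that lie in $B_v$. These belong to $N_i$, so there are $O(1)$ of them. Hence the cut increases $\sum_I\tau(I)$ by $O(\Gamma2^i+\psi(v))$.

A vertex $v$ of level $i$ belongs to the set $V_i$ of at most $2\nu(v)$ instances. To see this, consider first the instances present at the start of round $i$. Free points of two of them are separated by some ball $B_u$ with $j_u\ge i$. These balls divide the points below $v$ into at most $\nu(v)$ classes. The same argument applies to the instances created in round $i$.

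By Lemma~\ref{lem:radii}, the terms $\psi(v)$ sum to $O(\eps)\OPT$. A separation of a piece $G$ in round $i$ causes $O(t)$ cuts, whose terms $\Gamma2^i$ sum to $O(t\Gamma/L)\,\phi(G)$. By Lemmas~\ref{lem:width} and~\ref{lem:radii} and by \eqref{eq:param}, their overall sum is
\[
O(t\Gamma m^2/L)\sum_v\nu(v)\phi(v)=O(t\Gamma m^4/L)\,\OPT=O(\eps)\,\OPT.
\]
This also bounds the weight of the anchors, since $\Gamma\ge1$ and each cut creates two anchors.
\end{proof}

\subsection{Solving an instance}

The graph $H_I$ preserves distances only up to a constant factor. We add many shortcuts to it, and show that a good tour uses few of them in any bag.

\begin{lemma}\label{lem:dp}
Let $R$ be the set of anchors of $I$. A tour of the cities of $I$ of length at most $(1+O(\eps))\tau(I)+O(\omega(R))$ can be found in time $2^{O(m^4t)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Take the tree decomposition of $H_I$ of width $W=O(m^2t)$ constructed above. For every walk $\pi$ in $H_I$ with at most $2m+1$ edges, add a new vertex $z_\pi$. Join it to both ends of $\pi$, by edges of length half the distance between these ends. Put $z_\pi$ into every bag that meets $\pi$. This gives a tree decomposition of the enlarged graph $H^+$, with bags of size $2^{O(m)}$. Any closed walk in $H^+$ through all terminals yields a tour of the cities that is no longer.

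Let $T$ be a cheapest tour of the cities, and represent each city by one terminal. For an edge of $T$ between terminals $u$ and $v$, let its \emph{height} be the least $j\ge\max\{j_u,j_v\}$ with $2^j\ge|x_ux_v|$. Walk from $u$ up to level $j$, across at most one edge, and down to $v$. Replace the part $\pi$ of this walk on the levels at least $j-m$ by the two edges through $z_\pi$. The resulting walk has length at most $|x_ux_v|+O(2^{j-m})$, and $2^j\le2|x_ux_v|+\omega(u)+\omega(v)$. Free points have weight $1\le|x_ux_v|$. So these walks form a closed walk of the length stated in the lemma.

Suppose that a vertex $y$ of level $k$ lies on the part $\pi$ of an edge of height $j$. Then $k\le j\le k+m$, and the edge has an endpoint within $2^{j+1}$ of $y$. Such an edge either has length in $(2^{j-1},2^j]$ or ends at a terminal of level $j$ near $y$. By Lemma~\ref{lem:packing} and (T1), there are $O(1)$ such edges for each $j$. Hence the closed walk visits $O(mW)$ vertices of each bag.

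It now suffices to find a shortest connected Eulerian multigraph in $H^+$ that contains all terminals and has $O(mW)$ vertices in each bag. No edge is needed more than twice. Use the standard dynamic program, whose state records the vertices used in a bag, the parities of their degrees, and their partition into components. Since $W=2^{O(m)}$, there are $2^{O(m^2W)}$ states per bag.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Apply Lemma~\ref{lem:dp} to every instance. Each instance shares an anchor with the one that created it. So the union of the tours is connected and Eulerian, and it covers $P$. By Lemma~\ref{lem:cost}, its length is at most $(1+O(\eps))\OPT$.

The running time is $2^{m^{O(1)}\eps^{-a}}n^{O(1)}$, where $m=O(\log\log n+\log(1/\eps))$. If $\eps^{-a}\le\sqrt{\log n}$, this is $n^{O(1)}$. Otherwise $m=O(\log(1/\eps))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
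Apply Lemma~\ref{lem:tame} and Theorem~\ref{thm:tame}, with parameters slightly larger than $\max\{2,\dimF(X)\}$ and $\dimT(X)$.
\end{proof}

\section{Running time lower bound for arbitrary sets}\label{sec:lower}

We use two known results. Here $\alpha$ denotes the independence number.

\begin{theorem}[\cite{Dinur,PY}]\label{thm:pcp}
There is a polynomial-time algorithm that maps a 3CNF formula of size $s$ to an integer $\alpha_0$ and a connected graph $\Phi$ of maximum degree $3$ on $N$ vertices, where $s\le N\le s\log^{O(1)}s$. If the formula is satisfiable, then $\alpha(\Phi)\ge\alpha_0$. Otherwise $\alpha(\Phi)\le\alpha_0-\Omega(N)$.
\end{theorem}

To pass from bounded degree to this form, join components through new vertices that carry a pendant leaf, and reduce degrees by splitting vertices into paths on three vertices. Each such operation raises $\alpha$ by exactly one.

\begin{theorem}[\cite{GM}; see {\cite[Lemma 4.1]{HKPS}}]\label{thm:flow}
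Every graph of treewidth at least $t\ge2$ has a vertex set $U$ and, for each pair in $U\times U$, a distribution on paths joining the pair, with the following property. For a uniformly random pair, each vertex lies on the random path with probability $O(\log t/t)$.
\end{theorem}

\subsection{Reduction of Independent Set to TSP}

Let $\Phi$ be connected, with $N$ vertices and maximum degree $3$. Add half-edges so that all degrees are exactly $3$. We represent every edge and half-edge by two \emph{loops}, which are simple closed polygons with axis-parallel sides. Thus every vertex has six loops, and adjacent vertices have two loops in common. Let $M\le6N$ be the number of loops.

\begin{definition}[\textbf{Layout}]
An \emph{$\eta$-layout} of $\Phi$ is a placement of its loops with the following properties.
\begin{enumerate}
\item[(L1)] Every vertex has a \emph{hub}: a hexagon of perimeter at most $6+\eta$ with one corner on each of its loops.
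\item[(L2)] Any two loops are at distance at least $5/8-\eta$. The pairs at distance at most $5/8+\eta$, called \emph{bridges}, form a connected graph on the loops.
\item[(L3)] If a set of diameter at most $108$ meets three or more loops, then these loops belong to one vertex, and points of the set on different loops are at distance at least $1-\eta$.
\item[(L4)] There is a positive $1$-Lipschitz function $f$ on the union of the loops such that each $\ball(z,f(z))$ meets this union only in one side or in two consecutive sides.
\end{enumerate}
\end{definition}

On each loop, the integral $J$ of $1/f$ is at least $1$. Divide the loop into $\lceil J/\eta\rceil$ arcs with equal integrals. Let $P$ be the set of all division points. Joining consecutive division points gives a $2$-regular graph $Z$ on $P$. Let $\Lambda$ be its length.

\begin{lemma}\label{lem:layout}
For sufficiently small $\eta$,
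\[
\OPT(P)=\Lambda+\tfrac54(M-1)-\tfrac14\alpha(\Phi)\pm O(\eta N).
\]
\end{lemma}

\begin{proof}
For the upper bound, add to $Z$ the hubs of a maximum independent set. They join disjoint groups of six loops. Connect the result with $M-1-5\alpha(\Phi)$ doubled bridges. At hubs and bridges $f=O(1)$, so moving their corners to points of $P$ costs $O(\eta)$ each. This gives a connected Eulerian multigraph of the required length.

For the lower bound, let $y_p$ be half the length of the longer edge of $Z$ at $p$. The two arcs on either side of $p$ each have length $(1\pm O(\eta))\eta f(p)$. Since $f$ is $1$-Lipschitz,
\[
y_p+y_{p'}\le(1+O(\eta))\eta f(p)+\eta|pp'|\qquad\text{for all }p,p'\in P.
\]
If $p\neq p'$ are not adjacent in $Z$, then (L4) gives $|pp'|\ge(\sqrt2-O(\eta))\eta f(p)$, and hence $y_p+y_{p'}\le\frac34|pp'|$. If they are on different loops, then $|pp'|\ge f(p)$, and hence $y_p+y_{p'}=O(\eta)|pp'|$.

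Let $T$ be a tour, and call its edges outside $Z$ \emph{jumps}. The symmetric difference of $T$ and $Z$ decomposes into closed trails that alternate between jumps and edges of $Z$. The \emph{excess} of a trail is the length of its jumps minus the length of its other edges. The excesses sum to the length of $T$ minus $\Lambda$. Each excess is at least $\sum(|pp'|-y_p-y_{p'})$, summed over the jumps $pp'$ of the trail. In particular, the length of a trail is at most seven times its excess.

Suppose that the vertices of a trail lie on $k$ loops and that its excess is less than $\frac54(k-1)$. Then $k\ge2$, and the trail has length less than $9k$. Cutting it into arcs of length at most $108$ and using (L3) gives $k<6(1+9k/108)$. So $k<12$, the whole trail has length less than $108$, and $k\le6$. At least $k$ of its jumps join different loops. Up to a factor $1-O(\eta)$, its excess is therefore at least $5/4$ if $k=2$, and at least $k$ if $k\ge3$. Note that $k\ge\frac54(k-1)$ for $k\le5$. We conclude that, up to this factor, every trail on $k$ loops has excess at least $\frac54(k-1)$, except that a trail on the six loops of one vertex may have excess as small as $6$.

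Add the trails to $Z$ one by one. The number of components falls from $M$ to $1$. Up to the same factor, a trail that lowers it by $e$ has excess at least $\frac54e$, unless $e=5$ and it joins the six loops of one vertex. In that case it saves at most $\frac54\cdot5-6=\frac14$. Two such trails cannot belong to equal or adjacent vertices, since after the first one the common loops are already connected. So there are at most $\alpha(\Phi)$ of them.
\end{proof}

\paragraph{The vertex gadget}
Let $\sigma\ge1000$. In the square $[-3\sigma,3\sigma]^2$, draw six paths that end on its boundary:
\begin{itemize}
\item from $(0,1)$ upwards, and from $(0,0)$ downwards;
\item from $(1,0)$ to the right, and from $(-1,0)$ to the left;
\item for each sign, from $(\pm1,1)$ horizontally to $(\pm\sigma,1)$ and then upwards.
\end{itemize}
They cut the boundary of $[-2\sigma,2\sigma]^2$ into six arcs. Draw these arcs too, but erase from each a segment of length $5/8$ in the middle of an edge of the grid $\sigma\mathbb Z^2$. This gives six disjoint trees, which we call \emph{cores}. Each reaches the boundary of the large square at one \emph{port}.

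To \emph{thicken} a core, replace it by the boundary of its Minkowski sum with $[0,w]^2$, where $0<w\le\eta/20$. The six starting points form a hexagon of perimeter $6$, and the erased segments give bridges connecting all six cores. A set of diameter $108$ can meet three thickened cores only near the origin, where the cores are at distance at least $1$. So the thickened cores satisfy (L1)--(L3) within the gadget. The same holds on an unevenly spaced grid, provided that all spacings are at least $1000$.

\subsection{Routing the loops above $X$}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\beta$ with $a+1<\beta<\dimT(X)$, and $\xi>0$ with $a\bigl(\frac1{\beta-1}+2\xi\bigr)<1-3\xi$. By Lemma~\ref{lem:layered}(b), there are $A_0$-layered graphs $G$ in $X$ with $L=\len(G)$ arbitrarily large and $\tw(G)\ge t=L^{1-1/\beta}$. Fix one, and rescale so that its lowest level is $0$. We use it to decide formulas of size $s=\lfloor t^{1-2\xi}\rfloor$. Theorem~\ref{thm:pcp} gives a graph $\Phi$ with $s\le N\le t^{1-\xi}$. Fix a constant $\eta$ so small that the error in Lemma~\ref{lem:layout} leaves a gap of $\Omega(N)$.

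\emph{Cubes.} Consider the cubes $D\times[2^j,2^{j+1}]\subset\R^{d+1}$, where $j\ge0$ and $D\subset\R^d$ is a dyadic cube of side $2^j$. Two cubes are adjacent if they share a facet of the smaller one. Assign to each vertex $v$ of $G$ a cube of side $\omega(v)$ above $x_v$. Assign to each edge $uv$ a path of $O(1)$ cubes of side $\Theta(\omega(v))$ joining the cubes of its ends. The \emph{chain} of $v$ is a path of cubes above $x_v$ descending from the cube of $v$ to a unit cube.

Every cube used is within a constant times its side of $X$, and the sides sum to $O(L)$. Each cube is used by $O(1)$ edges, and by $O(1)$ chains per level.

\emph{Routing.} Take $U$ from Theorem~\ref{thm:flow}. Map the vertices of $\Phi$ independently and uniformly to $U$, and place each in the unit cube at the bottom of the corresponding chain. For each edge of $\Phi$, draw a path in $G$ between the images of its ends. Together with the two chains it gives a walk of cubes, which we shorten to a path. A fixed cube lies on this path with probability $p=O(\log t/t)$.

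The edges of $\Phi$ split into four matchings, and the paths of one matching are independent. So a cube lies on $c$ paths of one matching with probability at most $(Np)^c\le t^{-\xi c/2}$, for large $t$. There are $t^{O(1)}$ cubes in use. Hence, with probability at least $1/2$, every cube lies on $O(1)$ paths, and then it also holds $O(1)$ vertices of $\Phi$.

\emph{Drawing.} Scale everything by a large constant. For each vertex of $\Phi$, put a vertex gadget in the interior of its cube, with $\sigma$ a fixed fraction of the side and with different gadgets in different parallel planes. Open each thickened core at its port, and bend the two ends apart along the boundary of the square, to distance $\sigma/4$ from the port. A loop of an edge consists of one such arc at each endpoint, and of two connections following the path of cubes of the edge. A loop of a half-edge is closed within its cube.

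Let the connections cross each common facet perpendicularly, at distinct points from a fixed finite pattern in its interior. Inside each cube we must then join $O(1)$ prescribed pairs of points. This can be done one pair at a time by disjoint axis-parallel polygonal arcs, because the gadget squares and the earlier arcs do not disconnect an open cube of dimension $d+1\ge3$. Up to similarity there are finitely many such tasks, and we fix one solution for each.

If the scaling constant is large enough, every connection is farther than $108$ from all other loops. We obtain an $\eta$-layout of length $O(L)$, in which $f(z)$ is a small constant times the last coordinate of $z$. Every point of its set $P$ has nearest-neighbor distance $\Omega(f)$ and is within $O(f)$ of the scaled copy of $X$. So $P$ is a $\kappa$-sample of this copy, for a constant $\kappa$ independent of $G$. It has $O(L)$ points. After a translation we round the coordinates to $O(\log L)$ bits, which changes $\kappa$ and $\OPT(P)$ negligibly.

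\emph{Running time.} By Lemma~\ref{lem:layout}, a $(1+\eps)$-approximate tour decides the formula for some
\[
\eps=\Omega(N/L)=\Omega\bigl(t^{-1/(\beta-1)-2\xi}\bigr).
\]
A scheme with exponent $a$ finds one in time $2^{O(t^{1-3\xi})}\le2^{O(s^{1-\xi})}$. The translated cubes and the path distributions form advice of polynomial size, by flow decomposition. Success of the routing can be checked, so polynomially many fixed random strings serve all formulas of size $s$. We obtain circuits of size $2^{O(s^{1-\xi})}$ for infinitely many $s$, contradicting non-uniform SH.
\end{proof}

\section{Tight bounds for \siep\ carpets}\label{sec:carpet}

\subsection{Computing the tour dimension}

\begin{lemma}\label{lem:examples}
Let $a=\gamma$ if $X$ is the carpet $\cS$ or the Cantor crossbar, and let $a=\gamma/(1+\gamma)$ if $X=\cC\times[0,1]$. For each fixed $A$, every $A$-layered graph $G$ in $X$ has $\tw(G)=O(\len(G)^{a/(1+a)})$. Moreover, $\dimT(X)=1+a$.
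\end{lemma}

\begin{proof}
Let $r$ be the least weight in $G$, and let $R=r\,\len(G)^{1/(1+a)}$. By self-similarity we may assume that $R\le1$, at the price of a constant factor in $A$. Say that a line \emph{hits} $v$ if it passes within $A\omega(v)$ of $x_v$. Once the vertices hit by a line are deleted, no edge crosses it.

A randomly shifted grid of spacing $R$ hits $O(\omega(G)/R)=O((R/r)^a)$ vertices in expectation. Each remaining component lies in a square of side $R$ and has vertex weights at most $R$. Since $(R/r)^a=\len(G)^{a/(1+a)}$, it suffices to show that such a component has treewidth $O((R/r)^a)$.

A \emph{midline of order $k$} is an axis-parallel line with coordinate in $(\mathbb Z+\frac12)l^{-k}$. From position $k+1$ on, all digits of this coordinate equal $(l-1)/2$, which is not outer.

For the carpet, delete the vertices hit by midlines of increasing order, starting where $l^{-k}$ is about $R$. Consider a piece of length $O(l^{-k})$ of a midline of order $k$. The points of $\cS$ at distance less than $l^{-k-i}/2$ from it lie in $O(b^i)$ squares of side $l^{-k-i}$. So within one cell left by the previous order, the midlines of order $k$ hit $O((l^{-k}/\omega)^\gamma)$ vertices of each weight $\omega$. Summing over $\omega\ge r$ and over $k$ bounds the treewidth by $O((R/r)^\gamma)$. This covers the crossbar too.

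For $\cC\times[0,1]$, use only horizontal midlines. Those of order $k$ are at distance $\Omega(l^{-k})$ from the set. So within one strip left by the previous order they hit $O(Rl^k)$ vertices. Stop when the strips have height about $s=r(R/r)^{1/(1+\gamma)}$. The separators above any strip have total size $O(R/s)$. Within a strip, every vertical line hits $O((s/r)^\gamma)$ vertices, and sweeping this line gives a path decomposition. Both $R/s$ and $(s/r)^\gamma$ equal $(R/r)^a$.

It remains to show that these exponents are attained; Lemma~\ref{lem:layered} then gives the tour dimension. Put $t=b^k$. As in \cite{SSS}, the crossbar contains a subdivided $t\times t$ grid with spacing $l^{-k}$, for which $\len(G)=O(tl^k)=O(t^{1+1/\gamma})$. In $\cC\times[0,1]$, take $t$ horizontal paths of length $tl^{-k}$ and spacing $l^{-2k}$ in the lowest strip of height $l^{-k}$. At each of $t$ abscissas spaced $l^{-k}$ apart, join all the paths by a tree that follows the construction of $\cC$. Each tree weighs $O(l^{-k})$. The result is $O(1)$-layered, has a $K_{t,t}$ minor, and has $\len(G)=O(t^2l^k)=O(t^{2+1/\gamma})$. In both cases $\tw(G)\ge t=\Omega(\len(G)^{a/(1+a)})$.
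\end{proof}

\subsection{Lower bound without noise}

\begin{proof}[Proof of Theorem~\ref{thm:carpet}]
By Lemma~\ref{lem:examples}, finite subsets of $\cS$ are $(2,1+\gamma,O(1))$-tame. Theorem~\ref{thm:tame} gives the algorithm.

For the lower bound, take $\Phi$ from Theorem~\ref{thm:pcp}, and draw it with crossings along the lines of an $O(N)\times O(N)$ grid. Replace every crossing by the vertex cover crossover of \cite{GJS}, and split its vertices of large degree in a planar way. Each replacement raises $\alpha$ by the same constant. We obtain a connected planar graph $\Phi'$ of maximum degree $3$, with $O(N^2)$ vertices and with the same additive gap $\Omega(N)$. After a constant refinement it is drawn without crossings in an $O(N)\times O(N)$ grid.

Refine once more. Replace each vertex by a vertex gadget and each edge by two parallel grid paths, attached to consecutive ports. Every loop to be drawn is now represented by a tree, made of one core or of two cores and a grid path, and these trees are disjoint.

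Let $k$ be least such that $b^k$ is at least the number of grid lines in each direction. Then $l^k=O(N^{1/\gamma})$. Place the grid lines, in order, at the left endpoints of the intervals of length $l^{-k}$ in the construction of $\cC$. Take $(l-1)l^{-k'}$ as the unit of length, where $k'-k$ is a constant so large that all spacings are at least $1000$ units. Let $\eta=N^{-2}$. Thicken the trees with $w=(l-1)l^{-k''}$, where $k''$ is least such that $w$ is at most $\eta/20$ units. This gives an $\eta$-layout of $\Phi'$ with $f=w/10$. Its set $P$ has $N^{O(1)}$ points with rational coordinates, and is computable in polynomial time.

Adding one unit, or $w$, or both to the coordinate of a grid line only inserts digits $l-1$, so the result lies in $\cC$. Hence all sides of the loops lie in the crossbar, except possibly the sides of length $w$ at the leaves of the trees. Delete the points of $P$ in the interior of these sides. This changes the optimum by $O(\eta N^2)=O(1)$ units, as does the error term in Lemma~\ref{lem:layout}. We are left with a subset of the crossbar for which the two cases differ by $\Omega(N)$ units.

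Apart from these short sides, the loops lie on $O(N)$ segments of length $O(l^k)$ units each. So the optimum is $O(N^{1+1/\gamma})$ units, and some $\eps=\Omega(N^{-1/\gamma})$ suffices to decide the formula. A scheme with exponent $a<\gamma$ would do this in time $2^{O(N^{a/\gamma})}N^{O(1)}$. Since $N\le s\log^{O(1)}s$, this contradicts SH.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45(5), 1998.

\bibitem{BBGH} S.~Banerjee, Y.~Bartal, L.-A. Gottlieb, and A.~Hovav. Novel properties of hierarchical probabilistic partitions and their algorithmic applications. In \emph{FOCS}, 2024.

\bibitem{BGK} Y.~Bartal, L.-A. Gottlieb, and R.~Krauthgamer. The traveling salesman problem: Low-dimensionality implies a polynomial time approximation scheme. \emph{SIAM J. Comput.}, 45(4), 2016.

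\bibitem{BST} I.~Benjamini, O.~Schramm, and \'A.~Tim\'ar. On the separation profile of infinite graphs. \emph{Groups Geom. Dyn.}, 6(4), 2012.

\bibitem{BBKK} M.~de~Berg, H.~L. Bodlaender, S.~Kisfaludi-Bak, and S.~Kolay. An ETH-tight exact algorithm for Euclidean TSP. In \emph{FOCS}, 2018.

\bibitem{BRS} K.~Buchin, C.~Rehs, and T.~Scheele. Geometric spanners of bounded tree-width. arXiv:2412.06316.

\bibitem{CGMZ} T.-H.~H. Chan, A.~Gupta, B.~M. Maggs, and S.~Zhou. On hierarchical routing in doubling metrics. In \emph{SODA}, 2005.

\bibitem{Dinur} I.~Dinur. The PCP theorem by gap amplification. \emph{J. ACM}, 54(3), 2007.

\bibitem{GJS} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.}, 1(3), 1976.

\bibitem{Gaspers} S.~Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699.

\bibitem{GS} V.~Gladkova and V.~Shum. Separation profiles of graphs of fractals. arXiv:1810.08792.

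\bibitem{Gottlieb} L.-A. Gottlieb. A light metric spanner. In \emph{FOCS}, 2015.

\bibitem{GM} M.~Grohe and D.~Marx. On tree width, bramble size, and expansion. \emph{J. Combin. Theory Ser. B}, 99(1), 2009.

\bibitem{HKPS} M.~Hatzel, P.~Komosa, M.~Pilipczuk, and M.~Sorge. Constant congestion brambles. arXiv:2008.02133.

\bibitem{HM} D.~Hume and J.~M. Mackay. Connecting conformal dimension and Poincar\'e profiles. arXiv:2511.10469.

\bibitem{Jones} P.~W. Jones. Rectifiable sets and the traveling salesman problem. \emph{Invent. Math.}, 102, 1990.

\bibitem{Karp} R.~M. Karp. Probabilistic analysis of partitioning algorithms for the traveling-salesman problem in the plane. \emph{Math. Oper. Res.}, 2(3), 1977.

\bibitem{KNW} S.~Kisfaludi-Bak, J.~Nederlof, and K.~W\c{e}grzycki. A Gap-ETH-tight approximation scheme for Euclidean TSP. In \emph{FOCS}, 2021.

\bibitem{KOSW} S.~Kisfaludi-Bak, S.~Odak, S.~Singh, and G.~van Wordragen. Gap-ETH-tight algorithms for hyperbolic TSP and Steiner tree. arXiv:2603.09834.

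\bibitem{LT} H.~Le and C.~Than. Greedy spanners in Euclidean spaces admit sublinear separators. arXiv:2107.06490.

\bibitem{Marx07} D.~Marx. On the optimality of planar and geometric approximation schemes. In \emph{FOCS}, 2007.

\bibitem{Marx10} D.~Marx. Can you beat treewidth? \emph{Theory Comput.}, 6, 2010.

\bibitem{MIT} MIT Hardness Group, J.~Brunner, E.~D. Demaine, F.~Frei, T.~Gomez, M.~Hecher, J.~Li, and J.~Lynch. ETH is dead, long live SH. arXiv:2611.02650.

\bibitem{Mitchell} J.~S.~B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions. \emph{SIAM J. Comput.}, 28(4), 1999.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.}, 43(3), 1991.

\bibitem{RS} S.~B. Rao and W.~D. Smith. Approximating geometrical graphs via ``spanners'' and ``banyans''. In \emph{STOC}, 1998.

\bibitem{SSS} A.~Sidiropoulos, K.~Singhal, and V.~Sridhar. Fractal dimension and lower bounds for geometric problems. arXiv:1712.04595.

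\bibitem{SS} A.~Sidiropoulos and V.~Sridhar. Algorithmic interpretations of fractal dimension. In \emph{SoCG}, 2017.

\bibitem{StH} R.~E. Stearns and H.~B. Hunt III. Power indices and easier hard problems. \emph{Math. Systems Theory}, 23, 1990.

\bibitem{Talwar} K.~Talwar. Bypassing the embedding: Algorithms for low dimensional metrics. In \emph{STOC}, 2004.

\end{thebibliography}

\end{document}
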